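\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inc}[2]{{#1}^{#2,\uparrow}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
\newcommand{\bL}{{\boldsymbol{\Lambda}}}
\renewcommand{\geq}{\geqslant}
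\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TN}{TN}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\STP}{SymTP}
\DeclareMathOperator{\TPF}{TPF}

\begin{document}

\title[Transforms of total positivity of all orders]{Transforms of total positivity of all orders:\\ local, symmetric, and Toeplitz classifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damase and Khare classified the functions that send tuples of totally positive (TP) kernels of orders $k_1,\dots,k_p$ on $X\times Y$ to TP kernels of order $l$. They assumed that every $k_j$ is finite when $X,Y$ are infinite and $4\leq l<\infty$. We remove this assumption, for general and for symmetric kernels, and we correct the symmetric list at order three. Our classification holds for functions defined on any connected open subset of the positive orthant, however small. The main tool is an interpolation theorem: every TP matrix is the restriction, to any prescribed points, of a real analytic TP kernel on $\R\times\R$. The same construction extends Whitney's density theorem to unbounded kernels of infinite order. We also classify the transforms of TP P\'olya frequency functions and sequences of all orders. For $l\geq3$ no new transforms appear, even if only even functions are tested. Along the way we exhibit a P\'olya frequency function none of whose powers $\alpha>1$ is totally nonnegative of order $4$, which answers a question of Khare.
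\end{abstract}

\maketitle

\section{Introduction and main results}

A kernel on a product of two totally ordered sets is \emph{totally positive} (TP) if all of its minors are positive, and \emph{totally nonnegative} (TN) if none is negative. The monographs \cite{Karlin,Pinkus} describe the place of these kernels in analysis, probability and matrix theory.

We study the functions which retain such positivity when they are composed with a kernel. For positive semidefinite matrices of all sizes, these functions were found by Schoenberg \cite{Sch42}. Rudin \cite{Rudin} showed that it is enough to test Toeplitz matrices, and FitzGerald, Micchelli and Pinkus \cite{FMP} treated several variables. For total positivity, the closest earlier results are the following.
\begin{itemize}
\item Johnson and Walch \cite{JW} and Fallat, Johnson and Sokal \cite{FJS} determined when entrywise powers and products preserve TP and TN matrices.
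\item Belton, Guillot, Khare and Putinar \cite{BGKP} classified the preservers, in one variable, of TP and TN kernels of a given order. They did the same for P\'olya frequency functions and sequences of infinite order.
\item Damase and Khare \cite{DK} allowed several variables, and different orders in the source and the target. Their TP theorems need a finiteness assumption on the orders, recalled below.
\end{itemize}
We remove that assumption. We then show that the answer is already forced by two much smaller families: kernels with values in a small open set, and Toeplitz kernels. Our notation follows \cite{DK}.

\begin{definition}
Let $X,Y$ be nonempty totally ordered sets, and let $1\leq k\leq\infty$.
\begin{enumerate}
\item $\inc{X}{r}$ is the set of strictly increasing $r$-tuples in $X$. For a kernel $K:X\times Y\to\R$ and tuples $\bx\in\inc{X}{m}$, $\by\in\inc{Y}{n}$, put $K[\bx;\by]:=(K(x_i,y_j))_{i,j}$.
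\item We write $K\in\TP^{(k)}_{X\times Y}$ if $\det K[\bx;\by]>0$ for all finite $r\leq k$ and all $\bx\in\inc{X}{r}$, $\by\in\inc{Y}{r}$. Weak inequalities define $\TN^{(k)}_{X\times Y}$. For matrices we use the subscript $m\times n$. The symmetric kernels in $\TP^{(k)}_{X\times X}$ form the set $\STP^{(k)}_X$.
\item Let $\Omega\subseteq(0,\infty)^p$. A tuple of kernels $\bK=(K_1,\dots,K_p)$ is \emph{$\Omega$-valued} if $\bK(x,y)\in\Omega$ for all $x,y$. In that case $F\circ\bK$ is defined for every function $F$ on $\Omega$.
\end{enumerate}
\end{definition}

Inequalities between vectors are coordinatewise, as are $\exp$ and $\log$ of vectors. We write $\one$ for the all-ones vector, $\bt^\bal:=\prod_jt_j^{\alpha_j}$, and $A^{\circ\alpha}$ for the entrywise power of a matrix $A$.

\begin{question}\label{Qmain}
Let $\Omega\subseteq(0,\infty)^p$ be nonempty, open and connected, and let $1\leq k_1,\dots,k_p,l\leq\infty$. Which functions $F:\Omega\to(0,\infty)$ satisfy
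\begin{equation}\label{ETP}
F\circ\bK\in\TP^{(l)}_{X\times Y}\quad\text{for every $\Omega$-valued }\bK\in\prod_{j=1}^p\TP^{(k_j)}_{X\times Y}\,?
\end{equation}
\end{question}

Put $\cN:=\min\{|X|,|Y|,l\}$. If $\cN=1$, every $F$ qualifies. Suppose $\cN\geq2$. If $K$ is a $\TP^{(2)}$ kernel and $y_1<y_2$, then $x\mapsto K(x,y_2)/K(x,y_1)$ embeds $X$ in $\R$ as an ordered set, and likewise for $Y$ (cf.\ \cite[Lemma~4.5]{BGKP}). So if $X$ or $Y$ does not embed in $\R$, then $\TP^{(2)}_{X\times Y}$ is empty. In that case \eqref{ETP} is vacuous if some $k_j\geq2$, and is impossible otherwise. All remaining cases are settled by our first theorem.

\begin{theorem}[$\TP$ case]\label{TTP}
Let $X,Y\subseteq\R$, let $\Omega,k_1,\dots,k_p,l$ be as in Question~\ref{Qmain}, and suppose $\cN\geq2$. The functions satisfying \eqref{ETP} are exactly the following, with $c>0$.
\begin{enumerate}
\item If $\cN=2$: $F(\bt)=c\,\bt^\bal$, where $\bal\in[0,\infty)^p\setminus\{0\}$, and $k_j\geq2$ whenever $\alpha_j>0$.
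\item If $\cN=3$: $F(\bt)=c\,t_j^\alpha$, where $\alpha\geq1$ and $k_j\geq3$.
\item If $4\leq\cN\leq\infty$: $F(\bt)=c\,t_j$, where $k_j\geq\cN$.
\end{enumerate}
If $\TP$ is replaced by $\TN$ in the target of \eqref{ETP}, or in both source and target, then the solutions $F:\Omega\to[0,\infty)$ are the functions above and the nonnegative constants.
\end{theorem}

For $\Omega=(0,\infty)^p$, the list (1)--(3) is \cite[Theorem~1.6]{DK}, except when $X,Y$ are infinite, $4\leq l<\infty$ and some $k_j=\infty$. That case is excluded there, and the arguments of \cite[Section~3]{DK} leave open the powers $c\,t_j^\alpha$ with $\alpha\in\Z_{\geq2}\cup(l-2,\infty)$. Theorem~\ref{TTP} covers it, and allows every connected open $\Omega$. Connectedness cannot be dropped (Remark~\ref{Rconn}).

\subsection{Transforms of symmetric kernels}

The symmetric version of \eqref{ETP} is
\begin{equation}\label{ESTP}
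F\circ\bK\in\STP^{(l)}_X\quad\text{for every $\Omega$-valued }\bK\in\prod_{j=1}^p\STP^{(k_j)}_X.
\end{equation}
The cases in which $\cN=1$, or $X$ does not embed in $\R$, are as before. At order two we will meet the following condition on $f(s):=\log F(e^s)$:
\begin{equation}\label{Emono}
f(s)<f(s')\quad\text{whenever } s_j<s'_j\text{ for all $j$ with }k_j\geq2.
\end{equation}
No function satisfies it if all $k_j=1$.

\begin{theorem}[Symmetric $\TP$ case]\label{TSTP}
Let $X\subseteq\R$, let $\Omega,k_1,\dots,k_p,l$ be as in Question~\ref{Qmain}, and suppose $\cN:=\min\{|X|,l\}\geq2$. The functions $F:\Omega\to(0,\infty)$ satisfying \eqref{ESTP} are those listed in Theorem~\ref{TTP}, except in three cases, where they are as follows (with $c>0$).
\begin{enumerate}
\item If $|X|=\cN=2$: provided $\log\Omega$ is convex, those $F$ for which $f$ is convex and satisfies \eqref{Emono}. (For other $\Omega$, the criterion is the inequality \eqref{Ethree} below.)
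\item If $|X|=\cN=3$: $F(\bt)=c\,\bt^\bal$ with $\bal\neq0$, where for each $j$ either $\alpha_j=0$, or $\alpha_j\geq1$ and $k_j\geq3$.
\item If $|X|=\cN=4$: $F(\bt)=c\,t_j^\alpha$, where $\alpha\in\{1\}\cup[2,\infty)$ and $k_j\geq4$.
\end{enumerate}
\end{theorem}

This removes the finiteness assumptions from \cite[Theorem~1.10(4),(5)]{DK}. It also corrects part~(3) of that theorem, which admits products of powers whenever $\cN=3$. Such products are transforms only when $|X|=3$; see Remark~\ref{Rcorr}.

\subsection{Transforms of P\'olya frequency functions and sequences}

Let $G$ be $\R$ or $\Z$. A function $\Lambda$ on $G$ defines the Toeplitz kernel $T_\Lambda(x,y):=\Lambda(x-y)$, and we call $\Lambda$ $\TN^{(k)}$ or $\TP^{(k)}$ if $T_\Lambda$ is so. Let $\TPF^{(k)}_G$ be the set of $\TP^{(k)}$ functions on $G$ that are integrable (summable, if $G=\Z$). These are the TP P\'olya frequency functions or sequences of order $k$. For $F:(0,\infty)^p\to(0,\infty)$, consider the condition
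\begin{equation}\label{EPF}
T_{F\circ\bL}\in\TP^{(l)}_{G\times G}\quad\text{for every }\bL\in\prod_{j=1}^p\TPF^{(k_j)}_G.
\end{equation}

\begin{theorem}[Toeplitz case]\label{TPF}
Let $G\in\{\R,\Z\}$, $1\leq k_1,\dots,k_p\leq\infty$ and $2\leq l\leq\infty$.
\begin{enumerate}
\item If $l=2$, then \eqref{EPF} holds if and only if $f$ is concave and satisfies \eqref{Emono}.
\item If $l\geq3$, then \eqref{EPF} holds if and only if $F$ is listed in Theorem~\ref{TTP} for $\cN=l$. The same is true if \eqref{EPF} is required only for tuples of even functions.
\end{enumerate}
\end{theorem}

Part~(2) stands to Theorem~\ref{TTP} as Rudin's theorem stands to Schoenberg's. The case $p=1$, $k_1=l=\infty$ of \eqref{EPF} was treated in \cite{BGKP}. For finite orders, Khare \cite{Khare} left open whether the non-integer powers $\alpha>l-2$ preserve $\TN^{(l)}$ Toeplitz kernels when $l\geq4$. None of them does: by Proposition~\ref{PM}, no power $\alpha>1$ of the P\'olya frequency function $7e^{-|x|}-5e^{-3|x|}+2e^{-4|x|}$ is even $\TN^{(4)}$.

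\subsection{Interpolation and density}

The assumption in \cite{DK} comes from the use of \cite[Theorem~1.2]{BGKP}. That result extends Whitney's density theorem \cite{Whitney} to bounded kernels of \emph{finite} order, with convergence at interior points of continuity. We replace it by the following theorem.

\begin{theorem}\label{Tinterp}
Let $1\leq k\leq\infty$.
\begin{enumerate}
\item Let $A=(a_{ij})\in\TP^{(k)}_{m\times n}$, $\bx\in\inc{\R}{m}$, $\by\in\inc{\R}{n}$ and $\eta>0$. There is a real analytic $K\in\TP^{(k)}_{\R\times\R}$ such that $K[\bx;\by]=A$ and $\min a_{ij}-\eta<K<\max a_{ij}+\eta$ everywhere.
\item Let $X,Y\subseteq\R$ and $K\in\TN^{(k)}_{X\times Y}$, and let $S\subseteq X\times Y$ be countable. There is a sequence of real analytic kernels in $\TP^{(k)}_{\R\times\R}$ that converges to $K$ at each point of $S$, and uniformly on each compact set of points of continuity of $K$.
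\end{enumerate}
If the data are symmetric ($A=A^T$ and $\bx=\by$, respectively $X=Y$ and $K$ symmetric), then the kernels can be chosen symmetric.
\end{theorem}

In particular, $\TP^{(k)}_{X\times Y}$ is dense in $\TN^{(k)}_{X\times Y}$ in the product topology, for every $k\leq\infty$. One cannot ask for a sequence that converges everywhere (Remark~\ref{Rseq}). Interpolation of $2\times2$ matrices by TP kernels is due to \cite[Theorems~4.6 and~4.10]{BGKP}, and the insertion of finitely many lines into a TP matrix to Johnson and Smith \cite{JS}. For P\'olya frequency sequences, density at infinite order was recently proved by Salazar \cite{Salazar}.

Section~\ref{Sinterp} proves Theorem~\ref{Tinterp}. The three sections after it prove Theorems~\ref{TTP}, \ref{TSTP} and~\ref{TPF}, in that order.

\section{Interpolation and approximation by totally positive kernels}\label{Sinterp}

Like \cite{Whitney} and \cite{BGKP}, we smooth a matrix with a Gaussian. Before doing so, we append an infinite identity block to the matrix. This supplies a positive minor of every size and has almost no effect on the values.

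The analytic change of variable $x\mapsto\frac12+\frac1\pi\arctan x$ lets us work on $(0,1)$ instead of $\R$. Fix $\bx\in\inc{(0,1)}{m}$ and $\by\in\inc{(0,1)}{n}$, and continue both tuples by $x_{m+s}=y_{n+s}:=s+2$ for $s\geq1$. For $\sigma\geq1$, $i,j\geq1$ and $x,y\in(0,1)$, put
\[
g_i(x):=\frac{e^{-\sigma(x-x_i)^2}}{\sum_{a=1}^m e^{-\sigma(x-x_a)^2}},\qquad
h_j(y):=\frac{e^{-\sigma(y-y_j)^2}}{\sum_{b=1}^n e^{-\sigma(y-y_b)^2}}.
\]
For an $m\times n$ matrix $B=(b_{ij})$, define
\begin{equation}\label{EKB}
K_{B,\sigma}(x,y):=\sum_{i=1}^m\sum_{j=1}^n b_{ij}\,g_i(x)h_j(y)+R_\sigma(x,y),\qquad
R_\sigma(x,y):=\sum_{s\geq1}g_{m+s}(x)h_{n+s}(y).
\end{equation}
The double sum is a convex combination of the entries of $B$. If $\bx=\by$ and $B=B^T$, then $K_{B,\sigma}$ is symmetric.

\begin{lemma}\label{Lsmooth}
The kernel $K_{B,\sigma}$ is real analytic, and the following hold.
\begin{enumerate}
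\item $0<R_\sigma\leq e^{-\sigma}$.
\item If $i\leq m$, $\delta>0$ and $|x-x_i|\geq\min_{a\leq m}|x-x_a|+\delta$, then $g_i(x)\leq e^{-\sigma\delta^2}$. The same holds for $h_j$.
\item If $B\in\TN^{(k)}_{m\times n}$, where $1\leq k\leq\infty$, then $K_{B,\sigma}$ is $\TP^{(k)}$ on $(0,1)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
After the two denominators are removed, the series for $R_\sigma$ converges locally uniformly on $\mathbb{C}^2$. This gives analyticity. Each denominator is at least $e^{-\sigma}$, so $g_{m+s}$ and $h_{n+s}$ are at most $e^{-\sigma((s+1)^2-1)}\leq e^{-3\sigma s}$. Summing over $s$ gives~(1). For~(2), bound the denominator below by its largest term.

For (3), fix a finite $r\leq k$ and tuples $\bx',\by'\in\inc{(0,1)}{r}$. Truncate $R_\sigma$ after $q\geq r$ terms. The matrix $K_{B,\sigma}[\bx';\by']$ then becomes
\[
\big(g_i(x'_a)\big)_{a\leq r,\ i\leq m+q}\cdot(B\oplus\Id_q)\cdot\big(h_j(y'_b)\big)_{j\leq n+q,\ b\leq r}.
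\]
The outer factors are TP, being positive row and column rescalings of generalized Vandermonde matrices such as $(e^{2\sigma x'_ax_i})$. The middle factor is $\TN^{(k)}$, since each of its minors is $0$, $1$, or a minor of $B$ of no larger size. So every term in the Cauchy--Binet expansion of the determinant is nonnegative. The term that uses rows $m+1,\dots,m+r$ and columns $n+1,\dots,n+r$ of the middle factor is positive, and it does not depend on $q$. Now let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tinterp}]
(1) Put $G_\sigma:=(g_i(x_a))_{a,i=1}^m$ and $H_\sigma:=(h_j(y_b))_{b,j=1}^n$. The rows of these matrices sum to $1$, so by Lemma~\ref{Lsmooth}(2) they tend to identity matrices as $\sigma\to\infty$. Moreover,
\begin{equation}\label{Enodes}
K_{B,\sigma}[\bx;\by]=G_\sigma BH_\sigma^T+R_\sigma[\bx;\by].
\end{equation}
For large $\sigma$, set
\[
B_\sigma:=G_\sigma^{-1}\big(A-R_\sigma[\bx;\by]\big)(H_\sigma^T)^{-1}.
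\]
Then $B_\sigma\to A$. The set $\TP^{(k)}_{m\times n}$ is open, so it contains $B_\sigma$ for large $\sigma$. By Lemma~\ref{Lsmooth} and \eqref{Enodes}, the kernel $K:=K_{B_\sigma,\sigma}$ is $\TP^{(k)}$ and satisfies $K[\bx;\by]=A$. Its values lie between the least entry of $B_\sigma$ and the greatest entry plus $e^{-\sigma}$, which gives the stated bounds for large $\sigma$. Symmetric data give a symmetric $B_\sigma$.

(2) Choose increasing sequences of nonempty finite sets $X_\nu\subseteq X$ and $Y_\nu\subseteq Y$, whose unions are dense in $X$ and $Y$, such that $S\subseteq\bigcup_\nu X_\nu\times Y_\nu$. In the symmetric case take $X_\nu=Y_\nu$. Let $B_\nu$ be the matrix of $K$ on $X_\nu\times Y_\nu$, and let $\beta_\nu$ be its largest entry. Use $X_\nu,Y_\nu$ as the nodes in \eqref{EKB}, and put $K_\nu:=K_{B_\nu,\sigma_\nu}$. Here $\sigma_\nu\geq\nu$ is chosen so large that
\[
|K_\nu-K|\leq1/\nu\ \text{ on }X_\nu\times Y_\nu,\qquad
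(|X_\nu|+|Y_\nu|)(1+\beta_\nu)\,e^{-\sigma_\nu/\nu^2}\leq1/\nu.
\]
The first requirement can be met by \eqref{Enodes}, and it gives convergence on $S$.

For $z=(x,y)\in X\times Y$, let $\rho_\nu(z):=\max\{\dist(x,X_\nu),\dist(y,Y_\nu)\}+1/\nu$. By Lemma~\ref{Lsmooth}(2), the nodes at $\ell^\infty$-distance at least $\rho_\nu(z)$ from $z$ have total weight at most $(|X_\nu|+|Y_\nu|)e^{-\sigma_\nu/\nu^2}$ in \eqref{EKB}. Hence
\[
|K_\nu(z)-K(z)|\leq\sup_{\substack{z'\in X\times Y\\ \|z'-z\|_\infty<\rho_\nu(z)}}|K(z')-K(z)|+\frac{1+K(z)}{\nu}+e^{-\nu}.
\]
On a compact set of points of continuity, $K$ is bounded and $\rho_\nu\to0$ uniformly. So the right side tends to $0$ uniformly there.
\end{proof}

\begin{remark}\label{Rseq}
Some TN kernels on $\R\times\R$ are not the pointwise limit of any sequence of $\TP^{(2)}$ kernels. Let $D\subseteq(0,1)$ be a non-Borel set. Put $K(x,y):=1$ if $x>y$ or $x=y\in D$, and $K(x,y):=0$ otherwise. Deleting zero and repeated lines from a nonzero submatrix leaves a lower triangular matrix of ones, so $K$ is TN. For a kernel $L$ and $x\in(0,1)$, let
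\[
Q_L(x):=\frac{L(x,x)L(2,-1)}{L(x,-1)L(2,x)}.
\]
Then $Q_K$ is the indicator of $D$. If $L$ is $\TP^{(2)}$, then $\mu(x,y):=\log\frac{L(x,y)L(-1,-1)}{L(x,-1)L(-1,y)}$ is increasing in each variable on $(-1,\infty)^2$. So $\log Q_L(x)=\mu(x,x)-\mu(2,x)$ is Borel. A pointwise limit of a sequence of Borel functions is Borel, which proves the claim.
\end{remark}

\section{Totally positive kernel transforms}\label{STP}

Theorem~\ref{Tinterp} turns Question~\ref{Qmain} into a question about matrices, before anything is known about the continuity of $F$. A \emph{box} is a product of open intervals.

\begin{lemma}\label{Lreduce}
Let $X,Y\subseteq\R$. Suppose $F:\Omega\to[0,\infty)$ sends all $\Omega$-valued tuples in $\prod_j\TP^{(k_j)}_{X\times Y}$ into $\TN^{(l)}_{X\times Y}$. Let $Q\subseteq\Omega$ be a box, and let $m\leq|X|$ and $n\leq|Y|$ be finite. Then $F$ sends all $Q$-valued tuples in $\prod_j\TP^{(k_j)}_{m\times n}$ into $\TN^{(l)}_{m\times n}$. If $F$ is continuous, the same holds for all $Q$-valued tuples in $\prod_j\TN^{(k_j)}_{m\times n}$. Both statements remain true if all kernels and matrices are required to be symmetric.
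\end{lemma}

\begin{proof}
Fix $\bx\in\inc{X}{m}$ and $\by\in\inc{Y}{n}$, with $\bx=\by$ in the symmetric case. By Theorem~\ref{Tinterp}(1) with $\eta$ small, each $Q$-valued tuple of TP matrices of these orders is the restriction to $\bx,\by$ of a $Q$-valued tuple of TP kernels of the same orders. This proves the first statement. The second follows by approximation, using Theorem~\ref{Tinterp}(2) on a finite domain.
\end{proof}

The next lemma will give the form of $F$, through the function $\Phi(s):=F(e^s)$ on $U:=\log\Omega$.

\begin{lemma}\label{Lform}
Let $U\subseteq\R^p$ be open and connected, and let $\Phi:U\to[0,\infty)$.
\begin{enumerate}
\item Suppose $\Phi(a)\Phi(b)\geq\Phi(d)^2$ whenever $a,b,d$ lie in a common box in $U$ and $a+b>2d$. Then $\Phi$ is continuous.
\item Suppose in addition that for each $s\in U$ and all small enough $u,v\in\R^p$,
\begin{equation}\label{Ecauchy}
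\Phi(s)\Phi(s+u+v)=\Phi(s+u)\Phi(s+v).
\end{equation}
Then $\Phi(s)=c\,e^{\bal\cdot s}$ for some $c\geq0$ and $\bal\in[0,\infty)^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking $a=b$ shows that $\Phi(a)\geq\Phi(d)$ whenever $a>d$ in a common box. Fix $s\in U$. The function $\gamma(\tau):=\Phi(s+\tau\one)$ is nondecreasing near $0$, and $\gamma(-\delta)\gamma(4\delta)\geq\gamma(\delta)^2$ for small $\delta>0$. In the limit, $\gamma(0^-)\gamma(0^+)\geq\gamma(0^+)^2$. As $0\leq\gamma(0^-)\leq\gamma(0^+)$, the two limits are equal. Since $\gamma(-\delta)\leq\Phi(s')\leq\gamma(\delta)$ when $\|s'-s\|_\infty<\delta$, the function $\Phi$ is continuous at $s$.

(2) By \eqref{Ecauchy} with $u=v$, the zero set of $\Phi$ is open. It is also closed, so either $\Phi\equiv0$ or $\Phi>0$. In the second case, $u\mapsto\log\Phi(s+u)-\log\Phi(s)$ is continuous and additive near $0$, and hence linear there. So $\log\Phi$ is locally affine, and it is affine because $U$ is connected. The monotonicity found in~(1) gives $\bal\geq0$.
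\end{proof}

To restrict $\bal$, we need test matrices arbitrarily close to the all-ones matrix $\bJ$. The signs of their minors can be read off from the following expansion.

\begin{lemma}\label{Llead}
Let $0\leq d_1\leq\cdots\leq d_r$, $c_\nu\in\R$ and $a_\nu,b_\nu\in\R^r$. Suppose
\[
B(\delta)=\sum_{\nu=1}^rc_\nu\delta^{d_\nu}a_\nu b_\nu^T+o(\delta^{d_r})\qquad(\delta\to0^+).
\]
Then, with $d:=d_1+\cdots+d_r$,
\[
\det B(\delta)=c_1\cdots c_r\,\det[a_1,\dots,a_r]\,\det[b_1,\dots,b_r]\,\delta^d+o(\delta^d).
\]
\end{lemma}

\begin{proof}
Write the error as a combination of the $r^2$ matrix units, with coefficients $o(\delta^{d_r})$. Then $B(\delta)$ is a sum of matrices of rank at most one. By Cauchy--Binet, its determinant is a sum over the choices of $r$ of these summands. The $r$ displayed summands give the main term. Every other choice replaces some factor $\delta^{d_\nu}$ by a factor $o(\delta^{d_r})$, and so contributes $o(\delta^d)$.
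\end{proof}

Part (1) of the next proposition is the classical test of FitzGerald and Horn \cite{FH}. Parts (2) and (3) play the roles of \cite[Examples~4.4, 5.8 and~5.10]{FJS}, the last two of which also perturb $\bJ$.

\begin{proposition}\label{Ptests}
There are symmetric matrices, arbitrarily close to $\bJ$, with the following properties.
\begin{enumerate}
\item For $n\in\{3,4\}$ and $\alpha\in(n-3,n-2)$: a TN $n\times n$ matrix $A$ with $\det A^{\circ\alpha}<0$.
\item For $\alpha,\beta>0$: TN $4\times4$ matrices $A,B$ such that the entrywise product $A^{\circ\alpha}\circ B^{\circ\beta}$ has a negative $3\times3$ minor.
\item For $\alpha>1$: a TN $5\times5$ matrix $A$ such that $A^{\circ\alpha}$ has a negative $4\times4$ minor.
\item For $n\geq2$ and $\alpha>0$: a $\TP^{(n-1)}$ $n\times n$ matrix $A$ with $\det A^{\circ\alpha}<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In size $n$, let $u:=(0,1,\dots,n-1)^T$. Write $u^s$ for its entrywise powers, with $u^0=\one$, and put $E_s:=u^s(u^s)^T$. Throughout, $\delta>0$ is small and minors are evaluated by Lemma~\ref{Llead}. Recall that $PDP^T$ is TN if $P$ is TN and $D$ is a positive diagonal matrix.

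(1) Take $A:=\bJ+\delta E_1$. Then $A^{\circ\alpha}=\sum_{s\geq0}\binom\alpha s\delta^sE_s$. Its determinant has the sign of $\prod_{s=0}^{n-1}\binom\alpha s$, which is negative.

(2) Let $v:=(0,0,1,1)^T$, and take $A:=\bJ+\delta uu^T$ and $B:=\bJ+\delta vv^T$. These are TN because $u,v$ are nonnegative and nondecreasing. We have
\[
A^{\circ\alpha}\circ B^{\circ\beta}=\bJ+\alpha\delta\,uu^T+\beta\delta\,vv^T+O(\delta^2).
\]
The determinant of $[\one,u,v]$ is $1$ on rows $1,2,3$ and $-1$ on rows $2,3,4$. So the minor with rows $1,2,3$ and columns $2,3,4$ is $-\alpha\beta\delta^2+o(\delta^2)$.

(3) Let $w:=(0,0,0,1,2)^T$. The matrix $[\one,u,w]$ is TN, because $u$ and $w$ are nonnegative and nondecreasing, $w_i/u_i$ is nondecreasing for $i\geq2$, and $w$ is convex. So $A:=\bJ+\delta^2uu^T+\delta^3ww^T$ is TN. We have
\[
A^{\circ\alpha}=\bJ+\alpha\delta^2uu^T+\alpha\delta^3ww^T+\tbinom\alpha2\delta^4E_2+O(\delta^5).
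\]
The determinant of $[\one,u,w,u^2]$ is $-2$ on rows $1,\dots,4$ and $2$ on rows $2,\dots,5$. So the minor with rows $1,\dots,4$ and columns $2,\dots,5$ is $-4\alpha^2\binom\alpha2\delta^9+o(\delta^9)$.

(4) Take
\[
A:=\bJ+\sum_{s=1}^{n-2}\delta^{n+s}E_s-\delta^{2n-1}E_{n-1}.
\]
The leading coefficient of each minor of size less than $n$ is a product of two positive Vandermonde determinants, so $A$ is $\TP^{(n-1)}$. Also $A^{\circ\alpha}=\bJ+\alpha(A-\bJ)+O(\delta^{2n+2})$. Hence the leading coefficient of $\det A^{\circ\alpha}$ is $-\alpha^{n-1}\det[u^0,\dots,u^{n-1}]^2<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TTP}]
For necessity we make the weakest of the three assumptions, namely that of Lemma~\ref{Lreduce}.

\smallskip\noindent\textbf{Step 1:} \emph{$F$ is a monomial.}
Suppose $a,b,d$ lie in a box in $U$ and $a+b>2d$. The matrices
\begin{equation}\label{Esym2}
\begin{pmatrix}e^{a_j}&e^{d_j}\\ e^{d_j}&e^{b_j}\end{pmatrix},\qquad j=1,\dots,p,
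\end{equation}
are TP. By Lemmas~\ref{Lreduce} and~\ref{Lform}(1), $F$ is continuous. We may therefore apply $F$ to the rank one matrices
\[
\begin{pmatrix}e^{s_j}&e^{s_j+v_j}\\ e^{s_j+u_j}&e^{s_j+u_j+v_j}\end{pmatrix},\qquad j=1,\dots,p,
\]
for small $u,v$, and also to these matrices with their columns exchanged. The two resulting inequalities give \eqref{Ecauchy}. So $F(\bt)=c\,\bt^\bal$ with $c\geq0$ and $\bal\geq0$. A constant $F$ does not satisfy \eqref{ETP}, since $\Omega$-valued TP tuples exist by Theorem~\ref{Tinterp}(1) and constant kernels are not $\TP^{(2)}$. From now on, assume $c>0$ and $\bal\neq0$.

\smallskip\noindent\textbf{Step 2:} \emph{The exponents and the orders.}
Fix $\bt\in\Omega$, and let $m\leq|X|$ and $n\leq|Y|$. If the matrices $A_j$ are close to $\bJ$, then $(t_jA_j)_j$ takes values in a box in $\Omega$. Lemma~\ref{Lreduce} thus gives
\begin{equation}\label{Etest}
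A_1^{\circ\alpha_1}\circ\cdots\circ A_p^{\circ\alpha_p}\in\TN^{(l)}_{m\times n}\quad\text{for all }A_j\in\TN^{(k_j)}_{m\times n}\text{ close to }\bJ.
\end{equation}
We use Proposition~\ref{Ptests} in one or two coordinates, and take $A_j=\bJ$ in the others.
\begin{itemize}
\item If $\alpha_j>0$, then $k_j\geq\cN$. Otherwise part (4), with size $k_j+1\leq\cN$, contradicts \eqref{Etest}.
\item Let $\cN\geq3$. By the $3\times3$ submatrices in part (2), only one $\alpha_j$ is positive. By part (1) with size $3$, it is at least $1$.
\item Let $\cN\geq4$. By the $4\times4$ submatrix in part (3), this exponent equals $1$.
\end{itemize}

\noindent\textbf{Step 3:} \emph{Sufficiency.}
Only minors of size at most $\cN$ matter. Positive powers and products preserve $\TP^{(2)}$, which settles $\cN=2$. For $\cN=3$ we use the following theorem (\cite[Theorem~4.2]{JW}; see also \cite[Theorem~5.2]{FJS}):
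\begin{equation}\label{EJW}
\text{if $A$ is a TP $3\times3$ matrix and $\alpha\geq1$, then $A^{\circ\alpha}$ is TP.}
\end{equation}
The case $\cN\geq4$ is clear. So the listed functions satisfy \eqref{ETP} with $\Omega=(0,\infty)^p$. They are continuous, so by Theorem~\ref{Tinterp}(2) they also send positive-valued TN tuples of the given orders into $\TN^{(l)}_{X\times Y}$. The nonnegative constants do so too.
\end{proof}

\begin{remark}\label{Rconn}
Let $p=1$, $k_1=l=2$ and $\Omega=(1,2)\cup(100,200)$. Put $F(t)=t$ on the first interval and $F(t)=2t$ on the second. An $\Omega$-valued TP $2\times2$ matrix has at least as many entries above $100$ on its diagonal as off it. So $F$ satisfies \eqref{ETP}, although it is not a monomial.
\end{remark}

\section{Transforms of symmetric $\TP$ kernels}

All the matrices in \eqref{Esym2} and in Proposition~\ref{Ptests} are symmetric. What changes is that $X$ must be large enough to contain the whole of a test matrix, and not only its offending submatrix.

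\begin{proof}[Proof of Theorem~\ref{TSTP}]
\textbf{The case $|X|=2$.} Writing the kernels in the form \eqref{Esym2}, we see that \eqref{ESTP} is equivalent to
\begin{equation}\label{Ethree}
f(a)+f(b)>2f(d)\quad\text{for all $a,b,d\in U$ with $a_j+b_j>2d_j$ whenever $k_j\geq2$.}
\end{equation}
Let $U$ be convex. If \eqref{Ethree} holds, then taking $a=b$ gives \eqref{Emono}, and Lemma~\ref{Lform}(1) shows that $f$ is continuous. Letting $d$ increase to $(a+b)/2$ shows that $f$ is mid-convex, and hence convex. Conversely, \eqref{Emono} and convexity give $2f(d)<2f(\frac{a+b}2)\leq f(a)+f(b)$.

\smallskip\noindent\textbf{Necessity for $|X|\geq3$.} The matrices \eqref{Esym2} show as before that $F$ is continuous. As in \cite{BGKP,DK}, we next use symmetric $3\times3$ matrices of rank one. For $w_1,w_2,w_3\in\R^p$ close to $s/2$, where $s\in U$, Lemma~\ref{Lreduce} shows that $(\Phi(w_a+w_b))_{a,b=1}^3$ is $\TN^{(2)}$. We make two choices:
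\begin{itemize}
\item $(w_1,w_2,w_3)=(\frac s2+u,\frac s2,\frac s2+v)$, with rows $1,2$ and columns $2,3$;
\item $(w_1,w_2,w_3)=(\frac s2,\frac s2+u,\frac s2+v)$, with rows $1,2$ and columns $1,3$.
\end{itemize}
These minors give the two inequalities that make up \eqref{Ecauchy}. Hence $F(\bt)=c\,\bt^\bal$, and as before $c>0$, $\bal\geq0$ and $\bal\neq0$. Moreover, \eqref{Etest} holds for symmetric matrices of size at most $|X|$. Proposition~\ref{Ptests} now gives the following.
\begin{itemize}
\item If $\alpha_j>0$, then $k_j\geq\cN$, by part (4).
\item If $\cN\geq3$, then no $\alpha_j$ lies in $(0,1)$. If $\cN\geq4$, then none lies in $(1,2)$. Both follow from part (1).
\item If $\cN\geq3$ and $|X|\geq4$, then only one $\alpha_j$ is positive, by part (2).
\item If $\cN\geq4$ and $|X|\geq5$, then no $\alpha_j$ exceeds $1$, by part (3).
\end{itemize}
These are exactly the asserted restrictions.

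\smallskip\noindent\textbf{Sufficiency for $|X|\geq3$.} Outside the exceptional cases, this follows from Theorem~\ref{TTP}.

Let $|X|=\cN=3$. By \eqref{EJW}, each factor $K_j^{\circ\alpha_j}$ with $\alpha_j\geq1$ is symmetric and TP, and hence positive definite. The entrywise product of these factors is $\TP^{(2)}$, and its determinant is positive by the Schur product theorem.

Let $|X|=\cN=4$, let $A$ be a symmetric TP $4\times4$ matrix, and let $\alpha\geq2$. By \eqref{EJW}, $A^{\circ\alpha}$ is $\TP^{(3)}$. For small $\epsilon>0$, the matrix $A-\epsilon\Id$ is positive semidefinite with positive entries. By \cite{FH}, entrywise powers $\alpha\geq n-2$ preserve such matrices in size $n$. So $(A-\epsilon\Id)^{\circ\alpha}$ is positive semidefinite. We obtain $A^{\circ\alpha}$ from it by adding a positive diagonal matrix, so $\det A^{\circ\alpha}>0$ (cf.\ \cite[Proposition~5.6]{FJS}).
\end{proof}

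\begin{remark}\label{Rcorr}
Let $l=3$ and $|X|\geq4$. Then $t_1t_2$ is listed as a transform in \cite[Theorems~1.9(3) and~1.10(3)]{DK}, for symmetric TN and TP kernels respectively. It is neither. For TP kernels this is part of Theorem~\ref{TSTP}. For TN kernels, extend by zero the matrices of Proposition~\ref{Ptests}(2), or those of \cite[Example~4.4]{FJS}. The latter are used in \cite{DK} at order four, but their negative minor has size three.
\end{remark}

\section{Transforms of P\'olya frequency functions and sequences}

Let $\cE^{(k)}$ be the set of even, continuous, exponentially decaying $\TN^{(k)}$ functions $\Lambda$ on $\R$ with $\Lambda(0)>0$. We use the following classical facts \cite{Sch51,Karlin}. Gaussians are TP. The functions $e^{-a|x|}$, $a>0$, are TN, and so are convolutions of them. A positive measurable $\TN^{(2)}$ function is log-concave. We also need a theorem of Schoenberg \cite{Sch55}, stated in this form in \cite[Section~1.2]{Khare}. Let $W(x):=\cos x$ for $|x|<\pi/2$, and $W(x):=0$ otherwise. Then for $\beta>0$ and $r\geq2$,
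\begin{equation}\label{EW}
W^\beta\text{ is }\TN^{(r)}\iff\beta\geq r-2.
\end{equation}

We begin with two test functions. The first one is taken from \cite[Lemma~8.4]{BGKP}.

\begin{proposition}\label{PM}
The functions
\[
M_1(x):=2e^{-|x|}-e^{-2|x|},\qquad M_2(x):=7e^{-|x|}-5e^{-3|x|}+2e^{-4|x|}
\]
belong to $\cE^{(\infty)}$. If $0<\alpha<1$, then $M_1^\alpha$ is not $\TN^{(3)}$. If $\alpha>1$, then $M_2^\alpha$ is not $\TN^{(4)}$.
\end{proposition}

\begin{proof}
Their Fourier transforms are
\[
\frac{12}{(1+\xi^2)(4+\xi^2)}\qquad\text{and}\qquad\frac{1680}{(1+\xi^2)(9+\xi^2)(16+\xi^2)}.
\]
So both are positive multiples of convolutions of functions $e^{-a|x|}$, and lie in $\cE^{(\infty)}$. For large $x$, put $z:=e^{-x}$. Then
\begin{align*}
M_1(x)^\alpha&=(2z)^\alpha\Big(1-\tfrac\alpha2z+\tfrac14\tbinom\alpha2z^2+O(z^3)\Big),\\
M_2(x)^\alpha&=(7z)^\alpha\Big(1-\tfrac{5\alpha}7z^2+\tfrac{2\alpha}7z^3+\tfrac{25}{49}\tbinom\alpha2z^4+O(z^5)\Big).
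\end{align*}
Evaluate the Toeplitz kernels at $x_i=\tau+i$ and $y_j=j$, for $1\leq i,j\leq r$, with $r=3$ and $r=4$ respectively. Then $z=\delta e^{-i}e^j$, where $\delta:=e^{-\tau}$. The factor $z^\alpha$ only rescales rows and columns. The term $z^d$ gives the matrix $\delta^da_db_d^T$, with $a_d:=(e^{-id})_i$ and $b_d:=(e^{jd})_j$.

For $r$ increasing values of $d$, the determinant of the vectors $b_d$ is positive, and that of the vectors $a_d$ has sign $(-1)^{r(r-1)/2}$. By Lemma~\ref{Llead}, for large $\tau$ the minor has the sign of $(-1)^{r(r-1)/2}$ times the product of the displayed coefficients. This is the sign of $\binom\alpha2$ for $M_1$, and of $-\binom\alpha2$ for $M_2$.
\end{proof}

The functional equation for $F$ will come from the rigidity of $\TN^{(3)}$ functions that have a corner.

\begin{lemma}\label{Lcorner}
Let $\varphi:\R\to(0,\infty)$ be continuous and $\TN^{(3)}$. If $\kappa:=\varphi'(0^-)-\varphi'(0^+)>0$, then $\log\varphi$ is affine on $[0,\infty)$.
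\end{lemma}

\begin{proof}
Since $\varphi$ is log-concave, it is locally Lipschitz and has one-sided derivatives. Let $u>0$ and $0<\delta<v$. The submatrix of $T_\varphi$ at $\bx=(0,\delta,v)$ and $\by=(-u,0,\delta)$ is
\[
\begin{pmatrix}
\varphi(u)&\varphi(0)&\varphi(-\delta)\\
\varphi(u+\delta)&\varphi(\delta)&\varphi(0)\\
\varphi(u+v)&\varphi(v)&\varphi(v-\delta)
\end{pmatrix}.
\]
One of its minors is $\Delta:=\varphi(u)\varphi(v)-\varphi(0)\varphi(u+v)$, so $\Delta\geq0$. Subtract the first row from the second, and then the second column from the third. All entries in the second row and in the third column become $O(\delta)$. The $(2,3)$ entry becomes $2\varphi(0)-\varphi(\delta)-\varphi(-\delta)=\kappa\delta+o(\delta)$. So the determinant is $-\kappa\Delta\delta+o(\delta)$, which forces $\Delta=0$. Thus the continuous function $\log\varphi-\log\varphi(0)$ is additive on $[0,\infty)$, and hence linear there.
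\end{proof}

\begin{proof}[Proof of Theorem~\ref{TPF}]
In Steps 1--4 we assume \eqref{EPF} only for tuples of even functions.

\smallskip\noindent\textbf{Step 1:} \emph{Continuity, for $l\geq2$.}
Take $\Lambda_j(x):=\exp(s_j-a_jx^2)$, with $s\in\R^p$ and $a>0$. The function $\varphi:=F\circ\bL$ satisfies $\varphi(n)^2>\varphi(n-1)\varphi(n+1)$ for $n\in\Z$. For $n=0$ and $n=1$, this says
\[
f(s)>f(s-a),\qquad 2f(s-a)>f(s)+f(s-4a).
\]
So $\gamma(\tau):=f(s+\tau\one)$ is increasing, and $2\gamma(-\delta)>\gamma(\delta)+\gamma(-7\delta)$ for $\delta>0$. Letting $\delta\to0$ gives $\gamma(0^-)\geq\gamma(0^+)$. As in Lemma~\ref{Lform}(1), it follows that $f$ is continuous.

\smallskip\noindent\textbf{Step 2:} \emph{Enlarging the test set.}
Let $\Lambda_j\in\cE^{(k_j)}$ for all $j$. Suppose that every $\Lambda_j$ is positive, or that $F$ extends continuously to $[0,\infty)^p$. We claim that $F\circ\bL$ is $\TN^{(l)}$ on $\R$.

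Let $g$ be the centered Gaussian density of variance $\epsilon$, and put $\Lambda_j^\epsilon:=g*\Lambda_j*g$. This function is even and continuous, and it decays exponentially. For finite $r\leq k_j$, the basic composition formula \cite{Karlin} gives
\[
\det T_{\Lambda_j^\epsilon}[\bx;\by]=\iint_{\inc{\R}{r}\times\inc{\R}{r}}\det T_g[\bx;\mathbf{u}]\,\det T_{\Lambda_j}[\mathbf{u};\mathbf{v}]\,\det T_g[\mathbf{v};\by]\,d\mathbf{u}\,d\mathbf{v}.
\]
The outer factors are positive. The middle factor is continuous and nonnegative, and it is positive at $\mathbf{u}=\mathbf{v}=(\tau,2\tau,\dots,r\tau)$ for large $\tau$. So $\Lambda_j^\epsilon$ is $\TP^{(k_j)}$.

For each $h>0$, the function $x\mapsto\Lambda_j^\epsilon(hx)$ therefore restricts to an even element of $\TPF^{(k_j)}_G$. By hypothesis, $F\circ\bL^\epsilon$ is $\TP^{(l)}$ on every lattice $h\Z$, and hence on $\mathbb{Q}$. By continuity it is $\TN^{(l)}$ on $\R$. Letting $\epsilon\to0$ proves the claim.

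\smallskip\noindent\textbf{Step 3:} \emph{$F$ is a monomial, for $l\geq3$.}
Fix $s\in\R^p$ and $a>0$, and put $\psi(x):=f(s-xa)$. By Step~1, $\psi$ is continuous and strictly decreasing. By Step~2 with $\Lambda_j(x):=\exp(s_j-a_j|x|)$, the function $\varphi(x):=e^{\psi(|x|)}$ is $\TN^{(3)}$. So $\psi$ is concave on $[0,\infty)$. Translating $s$ along $a$ shows that $\psi$ is concave on $\R$, and so $\psi'(0^+)\leq\psi(0)-\psi(-1)<0$. Thus $\varphi$ has a corner at $0$. By Lemma~\ref{Lcorner}, $\psi$ is affine on $[0,\infty)$, and by translation it is affine on $\R$.

Hence $f$ is affine on every line with direction in $(0,\infty)^p$. By continuity it is affine in each variable separately, so it is a polynomial. If its degree were at least $2$, its top homogeneous part would vanish on $(0,\infty)^p$, which is impossible. So $F(\bt)=c\,\bt^\bal$ with $c>0$, and Step~1 gives $\bal\geq0$ and $\bal\neq0$. In particular, $F$ extends continuously to $[0,\infty)^p$.

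\smallskip\noindent\textbf{Step 4:} \emph{The exponents and the orders, for $l\geq3$.}
Choose $j$ with $\alpha:=\alpha_j>0$. Take $\Lambda_j(x):=e^{-|x|}$, and $\Lambda_i(x):=e^{-x^2}$ for $i\neq j$. By Step~2, the function $\exp(-\alpha|x|-x^2\sum_{i\neq j}\alpha_i)$ is $\TN^{(3)}$. Lemma~\ref{Lcorner} then gives $\alpha_i=0$ for all $i\neq j$.

Consequently $\Lambda^\alpha$ is $\TN^{(l)}$ for every $\Lambda\in\cE^{(k_j)}$. By Proposition~\ref{PM}, $\alpha\geq1$, and $\alpha=1$ if $l\geq4$. Suppose now that $k:=k_j<l$. If $k=1$, take $\Lambda(x):=(1+4x^2)e^{-x^2}$. Then $\Lambda(0)<\Lambda(\pm1)$, so $\Lambda^\alpha$ is not $\TN^{(2)}$. If $k\geq2$, take $\Lambda:=W^{(k-3/2)/\alpha}$. Either $k=2$ or $\alpha=1$, so $\Lambda\in\cE^{(k)}$ by \eqref{EW}. But $\Lambda^\alpha=W^{k-3/2}$ is not $\TN^{(k+1)}$. Both cases are contradictions, so $k_j\geq l$.

This proves necessity in (2). Sufficiency follows from Theorem~\ref{TTP} with $X=Y=G$.

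\smallskip\noindent\textbf{Step 5:} \emph{The case $l=2$.}
Assume \eqref{EPF}, so that $f$ is continuous by Step~1. For arbitrary $s,a\in\R^p$ and $\epsilon>0$, the Gaussians $\exp(s_j+a_jx-\epsilon x^2)$ give
\[
2f(s)>f(s+a-\epsilon\one)+f(s-a-\epsilon\one).
\]
Letting $\epsilon\to0$ shows that $f$ is concave. Next, let $s,s'$ be as in \eqref{Emono}. Choose $\Lambda_j\in\TPF^{(k_j)}_G$ with $\Lambda_j(0)=e^{s'_j}$ and $\Lambda_j(\pm1)=e^{s_j}$. A Gaussian will do if $k_j\geq2$, and any positive integrable function with these values will do if $k_j=1$. The minor of $T_{F\circ\bL}$ at $\bx=\by=(0,1)$ gives $f(s)<f(s')$.

Conversely, let $f$ be concave and satisfy \eqref{Emono}, and put $\lambda:=\log\bL$. If $k_j\geq2$, then $\lambda_j$ is concave and strictly mid-concave on $G$, and hence strictly concave. Let $x\neq y$ and $z=\theta x+(1-\theta)y$ be points of $G$, with $0<\theta<1$. Then
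\[
f(\lambda(z))>f\big(\theta\lambda(x)+(1-\theta)\lambda(y)\big)\geq\theta f(\lambda(x))+(1-\theta)f(\lambda(y)).
\]
So $\log(F\circ\bL)$ is strictly concave on $G$, and therefore $F\circ\bL$ is $\TP^{(2)}$.
\end{proof}

\end{document}
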